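\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\tn}[1]{[\![#1]\!]}

\title{Drift estimation for rough processes under small noise:\\ efficiency for every sampling design}
\author{Claude}
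\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the drift parameter of a stochastic Volterra equation with noise level $\ve\to0$ and a kernel of order $t^{\alpha-1}$, $1/2<\alpha<1$. Gloter and Yoshida obtained an efficient estimator when the sampling step satisfies $h=o(\ve^{1/\alpha^2})$. We show that no sampling condition is needed. The observations on an arbitrary finite set of times form a locally asymptotically normal experiment, with an error $O(\ve)$ that is uniform over all such sets, and a Gaussian contrast without tuning parameter attains the resulting bound. As soon as $h\to0$, this is the bound for a continuous record. We also prove the conjecture that the driving semimartingale cannot be reconstructed faster than $h^{1/2}$. Finally, for the fractional kernel with unknown $\alpha$, we find and attain the efficiency bound in every high frequency regime. In general it equals the bound for known $\alpha$ only if $h=o(\ve^2\log^2\ve)$.
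\end{abstract}

\section{Introduction}

Stochastic Volterra equations whose kernel has size $t^{\alpha-1}$ at the origin, with $1/2<\alpha<1$, include the integral form of stochastic equations with a Caputo time derivative. Their solutions have memory and are less regular than Brownian motion, two features sought in volatility modelling \cite{GJR}. We refer to \cite{ALP,WangZ} for the probabilistic theory. Inference on the drift has been studied for the Volterra Ornstein--Uhlenbeck process in long time \cite{BFK}, and for a continuous record with small noise \cite{GYtfe}.

This paper concerns the small noise model
\begin{equation}\label{eq:model}
X_t=x_0+\int_0^tK(t-s)b(X_s,\ts)\,ds+\ve\int_0^tK(t-s)a(X_s)\,dB_s,\qquad t\in[0,T],
\end{equation}
when $X$ is observed at finitely many times and $\ts$ is unknown. The closest result is due to Gloter and Yoshida \cite{GY}. From a regular grid of step $h$, they reconstruct the semimartingale
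\[
Z_t=\int_0^tb(X_s,\ts)\,ds+\ve\int_0^ta(X_s)\,dB_s
\]
and insert a subsample of the reconstruction in an Euler contrast. Their main theorem \cite[Theorem 4.2]{GY} states that the estimator is asymptotically normal at rate $\ve$ if $h=o(\ve^{1/\alpha^2})$ and the subsampling is suitably tuned. It is efficient for the right choice of weight. For very rough processes the condition is close to $h=o(\ve^4)$.

Conditions linking $h$ and $\ve$ also appear for diffusions \cite{SU,GS}. There they were removed by Guy, Lar\'edo and Vergu \cite{GLV}, who followed Genon-Catalot \cite{GC} in using the likelihood of the Gaussian process that approximates $X$. We borrow this principle. The analysis in \cite{GLV} rests on the Markov property, which \eqref{eq:model} does not have.

We let the observation times be an arbitrary finite set $S$, which may depend on $\ve$ in any way, and we prove the following.
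\begin{enumerate}
\item For any square integrable kernel that does not vanish near the origin, a Gaussian contrast gives an estimator such that
\[
\big\|\ve^{-1}(\widehat\theta-\ts)-I_S^{-1}\G_S\big\|_{\LL^p(\Omega)}\le C\ve ,
\]
where $\G_S$ is Gaussian and $C$ depends on $S$ only through an identifiability constant (Theorem \ref{th:main}). The limit of \cite[Theorem 4.2]{GY} is recovered under the sole condition that the mesh tends to $0$ (Corollary \ref{cor:mesh}).
\item For the kernels of \cite{GY} and elliptic noise, the exact likelihood of $(X_t)_{t\in S}$ is locally asymptotically normal (LAN) with information $I_S$, uniformly over all $S$ (Theorem \ref{th:LAN}). Hence $\widehat\theta$ is efficient for the data actually observed, whether they are dense, sparse or clustered.
\item No function of the data reconstructs $Z_t$ at a better rate than $\ve h^{1/2}$ (Theorem \ref{th:rec}). For elliptic noise, this proves the conjecture in \cite[Remark 3.2]{GY}.
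\item The method of \cite{GY} requires the kernel to be known, see \cite[Remark 4.5]{GY}. For the fractional kernel with unknown $\alpha$ and $h\to0$, we compute and attain the efficiency bound for $\ts$. It changes at $h\asymp\ve^2\log^2\ve$ (Theorem \ref{th:alpha}).
\end{enumerate}

The second point does not follow from a Gaussian approximation of the data. When $a$ is not constant and $S$ is very fine, the law of the data is nearly singular with respect to its Gaussian approximation. Moreover the statement is false for some bounded kernels (Remark \ref{rem:counter}). Our tool is a coupling by change of measure which moves the path between the observation times and leaves every observation unchanged. It is in the spirit of Wang's coupling for diffusions with multiplicative noise \cite{WangFY}. An asymptotic coupling for Volterra equations is given in \cite{Ham}.

Section \ref{S:model} lists the assumptions. Section \ref{S:inv} studies what discrete data reveal about $Z$ and constructs the coupling. Section \ref{S:stat} contains the main statistical results, and Section \ref{S:alpha} treats an unknown roughness index. Two auxiliary lemmas are proved in the Appendix.

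\section{Model}\label{S:model}

In \eqref{eq:model}, $B$ is an $r$-dimensional Brownian motion for a filtration satisfying the usual conditions, $X$ takes values in $\R^d$, $K$ is real valued and $\ve\in(0,1]$. The set $\Theta\subset\R^{d_\Theta}$ is compact and convex, with nonempty interior. Transposes and adjoints are denoted by $*$. We write $K\star g$ for the convolution on $[0,T]$, and $K\star dM(t)=\int_0^tK(t-s)\,dM_s$.

\begin{assumption}\label{A:coef}
The functions $a$ and $b$ are continuous, and Lipschitz in $x$ uniformly in $\theta$. The function $b$ is $\mathcal C^2$ on $\R^d\times\mathring\Theta$, and its derivatives of order one and two grow at most polynomially in $x$, uniformly in $\theta$.
\end{assumption}
\begin{assumption}\label{A:K}
$K\in\LL^2([0,T])$, and $\int_0^t|K|>0$ for every $t>0$.
\end{assumption}
\begin{assumption}\label{A:H}
The weight $H$, chosen by the statistician, is a locally Lipschitz map from $\R^d$ to the symmetric positive definite $d\times d$ matrices.
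\end{assumption}

Let $x^\theta$ solve $x^\theta=x_0+K\star b(x^\theta,\theta)$. Along this path we set
\[
b_\theta=b(x^\theta,\theta),\quad \beta_\theta=\partial_xb(x^\theta,\theta),\quad \dot b_\theta=\partial_\theta b(x^\theta,\theta),\quad H_\theta=H(x^\theta).
\]
At $\theta=\ts$ we drop the index, except in $b_\star$ and $H_\star$. The limit in \cite{GY} is expressed with
\[
I=\int_0^T\dot b^*H_\star\dot b\,dt,\qquad \G=\int_0^T\dot b^*H_\star\,a(x_t)\,dB_t .
\]
\begin{assumption}\label{A:id}
$\ts\in\mathring\Theta$, the matrix $I$ is invertible, and the function $t\mapsto b(x_t,\theta)$ differs from $b_\star$ for each $\theta\ne\ts$.
\end{assumption}
Assumptions \ref{A:coef}--\ref{A:id} hold in the setting of \cite[Theorem 4.2]{GY}, where $\ts$ is implicitly an interior point. For the lower bounds we use the kernel conditions of \cite{GY}, and ellipticity.
\begin{assumption}\label{A:rough}
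$K$ is $\mathcal C^1$ on $(0,T]$, there is a function $L$ with $L\star K=1$, and for some $\alpha\in(1/2,1)$,
\[
|K(t)|\le Ct^{\alpha-1},\qquad |K'(t)|\le Ct^{\alpha-2},\qquad |L(t)|\le Ct^{-\alpha}.
\]
\end{assumption}
\begin{assumption}\label{A:ell}
The matrix $aa^*$ is invertible, its inverse has at most polynomial growth, and $H=(aa^*)^{-1}$.
\end{assumption}
Note that \ref{A:rough} implies \ref{A:K}, and that \ref{A:coef} and \ref{A:ell} imply \ref{A:H}. Under \ref{A:ell} we put $a^+=a^*(aa^*)^{-1}$. This function is locally Lipschitz, with a constant of polynomial growth.

We write $\|\cdot\|_p$ for the norm of $\LL^p(\Omega)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and product of $\HH=\LL^2([0,T],\R^d)$. Operators on $\HH$ act on matrix valued functions column by column. \emph{The constants $c,C$ never depend on $\ve$ or on the observation times.} Two inequalities are used throughout. The first is
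\begin{equation}\label{eq:BDG}
\Big\|\int_0^T\phi_s\,dB_s\Big\|_p^2\le C\int_0^T\|\phi_s\|_p^2\,ds,\qquad p\ge2 .
\end{equation}
The second is Gronwall's inequality: if $k\ge0$ is integrable, $\phi\in\LL^q([0,T])$ and $0\le\phi\le\psi+k\star\phi$, then $\|\phi\|_{\LL^q}\le C(k)\|\psi\|_{\LL^q}$. To see it, multiply by a weight $e^{-\kappa t}$ such that $\int e^{-\kappa t}k(t)\,dt\le1/2$.

The same weight makes Picard's iteration a contraction. So \eqref{eq:model} has a unique strong solution, with bounded moments of all orders. With $Y=(X-x)/\ve$, we have
\begin{equation}\label{eq:Y}
Y=K\star\big((\beta Y+R)\,dt+a(X)\,dB\big),\qquad \|Y_t\|_p\le C,\quad \|R_t\|_p\le C\ve ,
\end{equation}
where $R=\ve^{-1}(b(X,\ts)-b_\star)-\beta Y$. The two bounds follow from Gronwall's inequality and Taylor's formula. The Gaussian counterpart of $Y$ is the solution of
\begin{equation}\label{eq:U}
U=K\star\big(\beta U\,dt+a(x)\,dB\big).
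\end{equation}
Under \ref{A:rough}, Kolmogorov's criterion gives continuous versions of all these stochastic convolutions, and $Z=L\star(X-x_0)$, see \cite[Lemma 2.6]{ALP}.

A \emph{design} is a finite nonempty set $S\subset(0,T]$. It cuts $[0,T]$ into \emph{cells}, and its \emph{mesh} is the largest length of a cell. The regular design is $S_h=\{h,\dots,nh\}$ with $n=\lfloor T/h\rfloor$. We set $X_S=(X_t)_{t\in S}$, $\K g=K\star g$ and $\K_Sg=(\K g)_S$. The operator $\K$ is bounded from $\HH$ to $\mathcal C([0,T],\R^d)$. Moreover
\[
\K_S^*y=\sum_{t\in S}K(t-\cdot)\one_{[0,t)}\,y_t ,
\]
and inspecting the cells from right to left shows that $\K_S^*$ is injective under \ref{A:K}. The orthogonal projection on its range is $\Pi_S=\K_S^*(\K_S\K_S^*)^{-1}\K_S$.

\section{Inversion of a rough operator from discrete data}\label{S:inv}

In this section \ref{A:coef} and \ref{A:rough} are in force.

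\subsection{Main result}

\begin{theorem}\label{th:rec}
\textup{(i)} For each design $S$ of mesh $h$ and each $t\in[0,T]$, there is a linear function $\widehat Z_t$ of $(X_s-x_0)_{s\in S}$, with coefficients depending only on $K,S,t$, such that $\|\widehat Z_t-Z_t\|_p\le C(\ve h^{1/2}+h)$.

\textup{(ii)} Assume \ref{A:ell}. There are $c,h_0>0$ such that, for all $\ve\in(0,1]$, $h\le h_0$, $t\in[h,T]$ and all measurable $\Phi$,
\[
\P\big(|\Phi(X_{S_h})-Z_t|\ge c\,\ve h^{1/2}\big)\ge1/4 .
\]
\end{theorem}
The upper bound in \cite[Theorem 3.1]{GY} is $\ve h^{1/2}+h^\alpha$, for regular designs. In (ii), $\Phi$ may depend on all the coefficients of the model, and $t$ may be an observation time.

\subsection{Functions that vanish on a design}

\begin{lemma}\label{lem:inv}
Let $v$ be absolutely continuous with $v(0)=0$, and let $\gamma=L\star v'$. Then $v=\K\gamma$ and, for every $\ell>0$,
\[
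\|\gamma\|\le C\big(\ell^{1-\alpha}\|v'\|_{\LL^2}+\ell^{1/2-\alpha}\|v'\|_{\LL^1}\big).
\]
\end{lemma}
\begin{proof}
We have $K\star L\star v'=1\star v'=v$. Now apply Young's inequality with
\begin{equation}\label{eq:split}
\|L\one_{(0,\ell]}\|_{\LL^1}\le C\ell^{1-\alpha},\qquad \|L\one_{(\ell,T]}\|_{\LL^2}\le C\ell^{1/2-\alpha}.
\end{equation}
\end{proof}

For $s\in[0,T]$, let $\rho_S(s)$ be the distance from $s$ to the first point of $S\cup\{2T\}$ strictly after $s$. We write $\|q\|_{BV}$ for the sum of the supremum norm and the total variation of $q$.

\begin{lemma}\label{lem:hardy}
Let $S$ have mesh $h$, let $\gamma\in\ker\K_S$ and $v=\K\gamma$. Then
\begin{equation}\label{eq:hardy}
\int_0^T\frac{|v|^2}{\rho_S}\,ds\le C\|\gamma\|^2,\qquad \|v\|_\infty\le Ch^{\alpha-1/2}\|\gamma\| .
\end{equation}
Moreover, for every function $q$ of bounded variation,
\begin{equation}\label{eq:jackson}
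\|(1-\Pi_S)q\|\le Ch^{1/2}\|q\|_{BV}.
\end{equation}
\end{lemma}
\begin{proof}
Extend $K$ by $0$ to negative times. By \ref{A:rough}, $\int_{-y}^{T-y}|K(t+y)-K(t)|\,dt\le Cy^\alpha$. Hence $\|v(\cdot+y)-v\|_{\LL^2([0,T-y])}\le Cy^\alpha\|\gamma\|$. Fix $\alpha'\in(1/2,\alpha)$ and, for a cell $\mathcal J$, put
\[
N_{\mathcal J}^2=\iint_{\mathcal J^2}\frac{|v(t)-v(s)|^2}{|t-s|^{1+2\alpha'}}\,ds\,dt .
\]
Then
\[
\sum_{\mathcal J}N_{\mathcal J}^2\le C\|\gamma\|^2\int_0^hy^{2\alpha-2\alpha'-1}dy\le Ch^{2\alpha-2\alpha'}\|\gamma\|^2 .
\]
The Garsia--Rodemich--Rumsey inequality \cite[Corollary A.2]{FV} gives $|v(t)-v(s)|\le CN_{\mathcal J}|t-s|^{\alpha'-1/2}$ on $\mathcal J$, with $C$ independent of $\mathcal J$. Every cell has an endpoint in $S$, where $v$ vanishes. We deduce the second bound in \eqref{eq:hardy}, and also $\|v\|\le Ch^\alpha\|\gamma\|$.

If the right endpoint of $\mathcal J$ is in $S$, then $|v|^2/\rho_S\le CN_{\mathcal J}^2\rho_S^{2\alpha'-2}$ inside $\mathcal J$, and $2\alpha'-2>-1$. After the last point of $S$ we have $\rho_S\ge T$. Summing over the cells gives the first bound in \eqref{eq:hardy}.

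Finally $\int_0^t\gamma=L\star v(t)$. By \eqref{eq:split} with $\ell=h$,
\[
\Big|\int_0^t\gamma\Big|\le C\big(h^{1-\alpha}\|v\|_\infty+h^{1/2-\alpha}\|v\|\big)\le Ch^{1/2}\|\gamma\|.
\]
An integration by parts yields $|\langle q,\gamma\rangle|\le Ch^{1/2}\|q\|_{BV}\|\gamma\|$. Taking $\gamma=(1-\Pi_S)q$ proves \eqref{eq:jackson}.
\end{proof}

\subsection{A coupling that preserves the observations}

For a measurable $\rho:[0,T]\to(0,\infty)$ and a process $\phi$, define
\[
K_\rho(t,s)=K(t-s)\Big(1-\frac{t-s}{\rho(s)}\Big)_+,\qquad \tn{\phi}^2=\int_0^T\|\phi_t\|_4^2\,dt .
\]
With the kernel $K_\rho$, a shock at time $s$ is forgotten by time $s+\rho(s)$. The next lemma produces this effect by an adapted drift.

\begin{lemma}\label{lem:bridge}
Let $\sigma$ be a progressive $d\times r$ matrix valued process with bounded moments of all orders, such that $\tn{\rho^{-1/2}\sigma}<\infty$. There is a progressive process $\psi$ such that $\tn{\psi}\le C\tn{\rho^{-1/2}\sigma}$ and
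\[
\int_0^tK_\rho(t,s)\sigma_s\,dB_s=K\star(\sigma\,dB+\psi\,dt)(t).
\]
The constant $C$ does not depend on $\rho$.
\end{lemma}
\begin{proof}
For $\ell>0$ let $k_\ell(y)=K(y)\min(y/\ell,1)$. Then $k_\ell(0)=0$ and $|k_\ell'(y)|\le Cy^{\alpha-1}/(y\vee\ell)$, so that $\|k_\ell'\|_{\LL^1}\le C\ell^{\alpha-1}$ and $\|k_\ell'\|_{\LL^2}\le C\ell^{\alpha-3/2}$. By Lemma \ref{lem:inv}, $k_\ell=K\star\gamma_\ell$ with $\|\gamma_\ell\|^2_{\LL^2}\le C/\ell$. Let $\psi$ be a progressive version of
\[
\psi_t=-\int_0^t\gamma_{\rho(s)}(t-s)\,\sigma_s\,dB_s .
\]
The bound on $\tn\psi$ follows from \eqref{eq:BDG} and Tonelli's theorem. Since $K\in\LL^2$, the same bound justifies the stochastic Fubini theorem \cite{Ver}, which gives $K\star\psi(t)=-\int_0^tk_{\rho(s)}(t-s)\sigma_s\,dB_s$. It remains to note that $K(t-s)-k_{\rho(s)}(t-s)=K_\rho(t,s)$.
\end{proof}

Given $\gamma\in\HH$ and $v=\K\gamma$, let $V$ be the unique solution of
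\begin{equation}\label{eq:V}
V_t=v_t+\int_0^tK_\rho(t,s)\big[a(X_s+\ve V_s)-a(X_s)\big]dB_s,
\end{equation}
and set $\widetilde X=X+\ve V$. We denote by $X^\theta$ the solution of \eqref{eq:model} with parameter $\theta$, and we put $\mathcal E(w)=\exp(\int_0^Tw^*dB-\frac12\int_0^T|w|^2dt)$.

\begin{proposition}\label{prop:coupling}
Let $\|\gamma\|\le M$. The constants below may depend on $M$, but not on $\rho$.

\textup{(a)} $\|V_t\|_p\le C\|v\|_\infty$ and $\|V_t-v_t\|_p^2\le C\ve^2\|v\|^2_\infty\int_0^tK_\rho(t,s)^2ds$.

\textup{(b)} If $\rho=\rho_S$ and $\gamma\in\ker\K_S$, then $\widetilde X_S=X_S$ and $\tn{\rho^{-1/2}V}\le C\|\gamma\|$.

\textup{(c)} Assume \ref{A:ell} and $\tn{\rho^{-1/2}V}<\infty$. Let $|u|\le M$ with $\ts+\ve u\in\Theta$, and set $w=a^+(x)(\dot bu+\beta v-\gamma)$. For every measurable functional $F$ of the path with $|F|\le1$,
\begin{align}
\big|\E F(X^{\ts+\ve u})-\E[F(\widetilde X)\mathcal E(w)]\big|&\le C\ve\big(1+\tn{\rho^{-1/2}V}\big),\label{eq:c1}\\
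\big|\E F(X)-\E F(\widetilde X)\big|&\le C\big(\|\gamma\|+\ve\tn{\rho^{-1/2}V}\big).\label{eq:c2}
\end{align}
\end{proposition}
\begin{proof}
Put $\sigma=a(\widetilde X)-a(X)$, so that $|\sigma|\le C\ve|V|$. As $|K_\rho(t,s)|\le|K(t-s)|$, point (a) follows from \eqref{eq:BDG} and Gronwall's inequality.

(b) If $s<t$ and $t\in S$, then $\rho_S(s)\le t-s$ and $K_\rho(t,s)=0$. Hence $V_S=v_S=0$.

Let $\nu>0$ and $\rho_\nu=\rho_S\vee\nu$. If $K_\rho(t,s)\ne0$, then $\rho_S(t)=\rho_S(s)-(t-s)$, and so
\[
1-\frac{t-s}{\rho_S(s)}=\frac{\rho_S(t)}{\rho_S(s)}\le\frac{\rho_\nu(t)}{\rho_\nu(s)}\le1 .
\]
Thus $K_\rho(t,s)^2/\rho_\nu(t)\le K(t-s)^2/\rho_\nu(s)$. By \eqref{eq:BDG}, the bounded function $\phi(t)=\|V_t\|_4^2/\rho_\nu(t)$ satisfies $\phi\le2|v|^2/\rho_S+CK^2\star\phi$. Gronwall's inequality in $\LL^1$ and \eqref{eq:hardy} give $\int\phi\le C\|\gamma\|^2$. We let $\nu\to0$.

(c) Lemma \ref{lem:bridge} provides $\psi$ with $\tn\psi\le C\ve\tn{\rho^{-1/2}V}$ and $V=K\star(\sigma\,dB+(\gamma+\psi)\,dt)$. We take the continuous version of $V$. With $\theta'=\ts+\ve u$, we obtain
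\[
\widetilde X=x_0+K\star\big(b(\widetilde X,\theta')\,dt+\ve a(\widetilde X)(dB-\eta\,dt)\big),
\]
where $\eta=a^+(\widetilde X)m$ and $m=\ve^{-1}[b(\widetilde X,\theta')-b(X,\ts)]-\gamma-\psi$.

Let $m^0=\dot bu+\beta v-\gamma$. Taylor's formula, (a) and \eqref{eq:Y} give $\tn{m-m^0}\le C\ve+\tn\psi$. We also have $\|a^+(\widetilde X_t)\|_4\le C$ and $\|a^+(\widetilde X_t)-a^+(x_t)\|_2\le C\ve$. Since $m^0$ is deterministic and $\|m^0\|\le C$, it follows that $\E\int|\eta-w|^2dt\le C(\ve+\tn\psi)^2$. Lemma \ref{lem:girs} in the Appendix gives \eqref{eq:c1}.

If $u=0$, the Lipschitz property of $b$ gives $\tn m\le C\|\gamma\|+\tn\psi$. Then \eqref{eq:c2} follows from Lemma \ref{lem:girs}, applied with $0$ in place of $w$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rec}}

(i) Let $e_j$ be a coordinate vector, write $\Pi_S(\one_{[0,t]}e_j)=\K_S^*y$, and define $\widehat Z^j_t=\sum_{s\in S}y_s^*(X_s-x_0)=\int(\K_S^*y)^*dZ$. With $\phi=(1-\Pi_S)(\one_{[0,t]}e_j)$,
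\[
Z^j_t-\widehat Z^j_t=\ve\int_0^T\phi^*a(X)\,dB+\langle\phi,b(X,\ts)-b_\star\rangle+\langle\phi,(1-\Pi_S)b_\star\rangle .
\]
By \eqref{eq:jackson} and Lemma \ref{lem:BV}, both $\phi$ and $(1-\Pi_S)b_\star$ have norm at most $Ch^{1/2}$. The claim follows from \eqref{eq:BDG} and \eqref{eq:Y}.

(ii) We first construct $\gamma$. Choose a smooth $\chi:\R\to[0,1]$, with compact support in $(0,1)$, for which $\int_0^1(1-y)^{-\alpha}y^{\alpha-1}(1-\chi(y))\,dy$ is small. By \ref{A:rough} we can ensure that $\int_0^\ell L(\ell-y)K(y)\chi(y/\ell)\,dy\ge1/2$ for all $\ell\in(0,T]$. For $\ell\le t'\le T$, define
\begin{equation}\label{eq:bump}
v(t'-\ell+y)=\ell^{1/2}K(y)\chi(y/\ell)\,e_1\quad(0<y<\ell),\qquad v=0\ \text{elsewhere}.
\end{equation}
By Lemma \ref{lem:inv}, $v=\K\gamma$ with $\|\gamma\|\le C_0$, and $e_1^*\int_0^{t'}\gamma=e_1^*L\star v(t')\ge\ell^{1/2}/2$.

Let $\delta=1\wedge(4C_0)^{-2}$ and let $t_0$ be the last point of $S_h$ in $[0,t]$. If $t-t_0\ge\delta h$, take $(t',\ell)=(t,\delta h)$. Otherwise take $(t',\ell)=(t_0,h)$, and note that $|\int_{t_0}^t\gamma|\le h^{1/4+1/4}/4=h^{1/2}/4$. In both cases $v$ vanishes on $S_h$ and on $[0,t-2h]$, and $|L\star v(t)|\ge c_0h^{1/2}$ for a constant $c_0>0$.

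We apply Proposition \ref{prop:coupling} to $\kappa\gamma$, with $\rho=\rho_{S_h}$. By (b) and \eqref{eq:c2}, we can fix $\kappa>0$ so that the probabilities of any event under the laws of $X$ and $\widetilde X$ differ by at most $1/4$. The process $V$ vanishes on $[0,t-2h]$. Also, $K_\rho(s,s')=0$ when $s-s'>h$. So (a) and \eqref{eq:hardy} give $\|V_s-\kappa v_s\|_2\le Ch^{2\alpha-1}$, and
\[
\|L\star(V-\kappa v)(t)\|_2\le Ch^{1-\alpha}h^{2\alpha-1}=o(h^{1/2}).
\]
For small $h$ we thus have $|L\star V(t)|\ge\kappa c_0h^{1/2}/2$ with probability at least $3/4$.

For a path $\omega$, set $\mathsf{err}(\omega)=|\Phi(\omega_{S_h})-L\star(\omega-x_0)(t)|$. Since $X$ and $\widetilde X$ agree on $S_h$, we have $\mathsf{err}(X)+\mathsf{err}(\widetilde X)\ge\ve|L\star V(t)|$. With $c=\kappa c_0/4$, the probabilities of $\{\mathsf{err}(X)\ge c\ve h^{1/2}\}$ and $\{\mathsf{err}(\widetilde X)\ge c\ve h^{1/2}\}$ therefore add up to at least $3/4$. They differ by at most $1/4$, so the first is at least $1/4$. \qed

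\section{Statistical application}\label{S:stat}

We identify matrix valued functions with multiplication operators. By Gronwall's inequality, $1-\beta_\theta\K$ is invertible on $\HH$. Define
\[
Q_\theta=(1-\beta_\theta\K)^{-1},\qquad A_\theta=Q_\theta H_\theta^{-1/2},\qquad \Sigma_S(\theta)=\K_SA_\theta A_\theta^*\K_S^* .
\]
The matrix $\Sigma_S(\theta)$ is positive definite. By Lemma \ref{lem:dual} below, it is the covariance of $U_S$ when \eqref{eq:U} is written at $\theta$ with $H^{-1/2}$ in place of $a$. Our contrast is
\[
\mathbb C(\theta,\vartheta)=(X_S-x^\theta_S)^*\,\Sigma_S(\vartheta)^{-1}(X_S-x_S^\theta).
\]
Starting from any fixed $\vartheta_0\in\Theta$, we choose measurably
\[
\widetilde\theta\in\argmin_{\theta\in\Theta}\mathbb C(\theta,\vartheta_0),\qquad \widehat\theta\in\argmin_{\theta\in\Theta}\mathbb C(\theta,\widetilde\theta).
\]
The procedure uses neither $\ve$ nor $a$, unless one chooses $H=(aa^*)^{-1}$.

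Let $f=H_\star^{1/2}\dot b$, and let $P_S=A^*\K_S^*\Sigma_S^{-1}\K_SA$ be the orthogonal projection on the range of $A^*\K_S^*$. We set
\begin{equation}\label{eq:IS}
I_S=\int_0^T(P_Sf)^*(P_Sf)\,dt,\qquad \G_S=\int_0^T(P_Sf)^*H_\star^{1/2}a(x_t)\,dB_t .
\end{equation}
Replacing $P_S$ by the identity gives back $I$ and $\G$. We shall see that $I_S=(\partial_\theta x_S)^*\Sigma_S^{-1}\partial_\theta x_S$. Under \ref{A:ell}, $\G_S$ has law $\mathcal N(0,I_S)$.

The ability of the design to identify the parameter is measured by
\[
m_S(\ts)=\inf_{\theta\ne\ts}\frac{\|\Pi_S(b_\theta-b_\star)\|}{|\theta-\ts|}
=\inf_{\theta\ne\ts}\frac{|(\K_S\K_S^*)^{-1/2}(x^\theta_S-x_S)|}{|\theta-\ts|}.
\]
This number does not decrease when points are added to $S$. For $\ts\in\mathring\Theta$, it is positive if and only if $x_S^\theta\ne x_S$ for all $\theta\ne\ts$ and $\partial_\theta x_S$ has full column rank.

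\subsection{Statistical results}

\begin{theorem}\label{th:main}
Assume \ref{A:coef}--\ref{A:H}, and let $p\ge1$, $\mu>0$. There is $C$ with the following property. For every $\ve\in(0,1]$, every design $S$ and every $\ts$ with $\operatorname{dist}(\ts,\partial\Theta)\ge\mu$ and $m_S(\ts)\ge\mu$, we have $|I_S^{-1}|\le C$ and
\[
\big\|\ve^{-1}(\widehat\theta-\ts)-I_S^{-1}\G_S\big\|_p\le C\ve .
\]
\end{theorem}

\begin{corollary}\label{cor:mesh}
Assume \ref{A:coef}--\ref{A:id}. If $\ve$ and the mesh $h$ tend to $0$ in any manner, then
\[
\ve^{-1}(\widehat\theta-\ts)\longrightarrow I^{-1}\G\quad\text{in }\LL^p(\Omega),\text{ for all }p\ge 1 .
\]
Under \ref{A:rough}, for small $h$, the $\LL^p$ distance is at most $C(\ve+h^{1/2})$, and $|I-I_S|\le Ch$.
\end{corollary}

Consider now the laws of $X_S$ under $\ts+\ve u$ and under $\ts$. Let $\mathcal L_S(u)$ be the density of the absolutely continuous part of the first with respect to the second, evaluated at $X_S$.

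\begin{theorem}\label{th:LAN}
Assume \ref{A:coef}, \ref{A:rough} and \ref{A:ell}.

\textup{(i)} For each $M$ there is $C$ such that, for all $\ve\in(0,1]$, all designs $S$, all $\ts\in\Theta$ and all $|u|\le M$ with $\ts+\ve u\in\Theta$,
\[
\E\Big|\mathcal L_S(u)-\exp\Big(u^*\G_S-\tfrac12u^*I_Su\Big)\Big|\le C\ve .
\]

\textup{(ii)} Let $\ts\in\mathring\Theta$, and let $S=S_\ve$ be any designs with $\liminf_{\ve\to0}m_{S}(\ts)>0$. For every family of estimators $T_\ve$ based on $X_S$ and every $p\ge1$,
\[
\lim_{\delta\to0}\liminf_{\ve\to0}\sup_{|\theta-\ts|<\delta}\E_\theta\big|\ve^{-1}I_S^{1/2}(T_\ve-\theta)\big|^p\ \ge\ \E|\mathcal N(0,\mathrm{Id})|^p .
\]
Equality holds for $T_\ve=\widehat\theta$, even with $\limsup$ in place of $\liminf$.
\end{theorem}

\begin{remark}
Corollary \ref{cor:mesh} has the conclusion of \cite[Theorem 4.2]{GY} without the sampling condition, the subsampling parameter, the resolvent $L$ or the third derivatives of $b$. The estimator is a different one: it requires solving the deterministic equation and inverting $\Sigma_S$. For large samples, the corollary allows one to keep any subdesign whose mesh tends to $0$. As in \cite{GY}, the efficient weight requires $a$ to be known.
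\end{remark}

\begin{remark}\label{rem:counter}
In Theorem \ref{th:LAN}, \ref{A:rough} cannot be weakened to \ref{A:K}. Take $d=r=1$, $T=2$, $K=\one_{[0,1]}$, $b(x,\theta)=\theta$, $\ts\ne0$, and let $a$ be Lipschitz and strictly increasing, with values in $(1,2)$. On $[1,2]$, the quadratic variation of $X$ has density $\ve^2(a(X_t)^2+a(X_{t-1})^2)$. Hence the path on $[1,2]$ determines the whole path. By martingale convergence, the likelihood ratios of dyadic designs $S\subset[1,2]$ approach that of the continuous record, whose information is $I$.

On the other hand, every $1$-periodic $\gamma$ with mean zero satisfies $P_SA^{-1}\gamma=0$ for all such $S$. We can choose it so that $\langle f,A^{-1}\gamma\rangle=\int_0^2a(x_t)^{-2}\gamma_t\,dt\ne0$, because $x$ is strictly monotone on $[0,1]$ and constant on $[1,2]$. So $I-I_S$ stays bounded away from $0$.
\end{remark}

\subsection{Proofs of the statistical results}

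\subsubsection{Linear statistics of the observations}

By Gronwall's inequality, $\theta\mapsto x^\theta$ is Lipschitz for the supremum norm. The same is then true of $\beta_\theta$, $\dot b_\theta$ and $H_\theta^{\pm1/2}$. Hence $Q_\theta^{\pm1}$ and $A_\theta^{\pm1}$ are bounded and Lipschitz in operator norm. Taylor's formula gives
\[
b_{\theta'}-b_\theta=\beta_\theta\K(b_{\theta'}-b_\theta)+\dot b_\theta(\theta'-\theta)+O(|\theta'-\theta|^2).
\]
So $\theta\mapsto b_\theta\in\HH$ has the Lipschitz derivative $g_\theta=Q_\theta\dot b_\theta$, and $\partial_\theta x^\theta=\K g_\theta$. At $\ts$ we have $g=Af$.

Put $W_\vartheta=\K_S^*\Sigma_S(\vartheta)^{-1}\K_S$. The matrix $\Sigma_S(\vartheta)$ lies between two fixed positive multiples of $\K_S\K_S^*$. Also,
\[
W_\vartheta-W_{\vartheta'}=W_\vartheta(A_{\vartheta'}A_{\vartheta'}^*-A_\vartheta A_\vartheta^*)W_{\vartheta'}.
\]
Therefore, uniformly in $S$,
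\begin{equation}\label{eq:W}
c\,\Pi_S\le W_\vartheta\le C\,\Pi_S,\qquad \|W_\vartheta-W_{\vartheta'}\|\le C|\vartheta-\vartheta'| .
\end{equation}
Since $A^*WA=P_S$, we have
\begin{equation}\label{eq:ident}
I_S=\langle g,Wg\rangle=(\partial_\theta x_S)^*\Sigma_S^{-1}\partial_\theta x_S,\qquad Q^*Wg=H_\star^{1/2}P_Sf .
\end{equation}

\begin{lemma}\label{lem:dual}
For $\phi\in\HH$, let $\xi_\ve(\phi)=\int_0^T\phi^*a(X)\,dB+\langle\phi,R\rangle$ and $\xi_0(\phi)=\int_0^T\phi^*a(x)\,dB$. Then
\[
\|\xi_\ve(\phi)\|_p\le C\|\phi\|,\qquad \|\xi_\ve(\phi)-\xi_0(\phi)\|_p\le C\ve\|\phi\| .
\]
For $y\in(\R^d)^S$, we have $y^*Y_S=\xi_\ve(Q^*\K_S^*y)$ and $y^*U_S=\xi_0(Q^*\K_S^*y)$.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{eq:BDG} and \eqref{eq:Y}. Let $dM=a(X)\,dB+R\,dt$, so that $K\star dM=Y-\K\beta Y$. The function $\phi=Q^*\K_S^*y$ satisfies $\phi=\K_S^*y+\K^*\beta^*\phi$. By the stochastic Fubini theorem,
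\begin{align*}
\xi_\ve(\phi)&=y^*(K\star dM)_S+\langle\phi,\beta\,K\star dM\rangle\\
&=y^*Y_S-\langle\K_S^*y,\beta Y\rangle+\langle\phi,Q^{-1}\beta Y\rangle=y^*Y_S .
\end{align*}
The computation for $U$ is the same.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}

For $z=(\theta,\vartheta)\in\Theta^2$, define the continuous random field
\[
\mathbb S(z)=(\partial_\theta x_S^\theta)^*\Sigma_S(\vartheta)^{-1}Y_S=\xi_\ve(Q^*W_\vartheta g_\theta),
\]
and let $z^\star=(\ts,\ts)$. By Lemma \ref{lem:dual}, \eqref{eq:W} and \eqref{eq:ident}, for all $q\ge 2$,
\begin{equation}\label{eq:score}
\|\mathbb S(z)-\mathbb S(z')\|_q\le C|z-z'|,\qquad \|\mathbb S(z^\star)-\G_S\|_q\le C\ve .
\end{equation}
A subset of a ball of radius $\ell$ in $\R^{2d_\Theta}$ is covered by $C(\ell/\delta)^{2d_\Theta}$ balls of radius $\delta\le\ell$. For $q>2d_\Theta$, the chaining inequality \cite[Theorem 2.2.4]{VW} therefore gives
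\begin{equation}\label{eq:chain}
\Big\|\sup_{|z-z^\star|\le\ell}|\mathbb S(z)-\mathbb S(z^\star)|\Big\|_q\le C\ell\qquad\text{for all }\ell>0 .
\end{equation}
In particular $\mathbb S_{\max}=\sup|\mathbb S|$ has moments of all orders, bounded uniformly in $\ve$ and $S$.

Expanding the contrast, we find
\begin{multline}\label{eq:expand}
\mathbb C(\theta,\vartheta)-\mathbb C(\ts,\vartheta)=\langle b_\theta-b_\star,W_\vartheta(b_\theta-b_\star)\rangle\\
-2\ve(\theta-\ts)^*\int_0^1\mathbb S(\ts+s(\theta-\ts),\vartheta)\,ds .
\end{multline}
By \eqref{eq:W}, the first term is at least $c\mu^2|\theta-\ts|^2$. So, whatever $\vartheta$ is, every minimiser of $\mathbb C(\cdot,\vartheta)$ lies within $C\ve\,\mathbb S_{\max}$ of $\ts$. Hence $\widehat z=(\widehat\theta,\widetilde\theta)$ satisfies
\begin{equation}\label{eq:rate}
\|\widehat z-z^\star\|_q\le C\ve\qquad\text{for all }q .
\end{equation}
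Letting $\theta\to\ts$ in the definition of $m_S$ gives $\|\Pi_Sgu\|\ge\mu|u|$, whence $I_S\ge c\mu^2\,\mathrm{Id}$.

We split according to the dyadic size of $|\widehat z-z^\star|/\ve$. H\"older's inequality, \eqref{eq:chain} and \eqref{eq:rate} with $q=4p$ give
\begin{equation}\label{eq:peel}
\|\mathbb S(\widehat z)-\mathbb S(z^\star)\|_p\le C\ve+C\sum_{k\ge1}2^k\ve\,\P\big(|\widehat z-z^\star|>2^{k-1}\ve\big)^{1/(2p)}\le C\ve .
\end{equation}
On the event $\{|\widehat\theta-\ts|<\mu\}$, the gradient of $\mathbb C(\cdot,\widetilde\theta)$ vanishes at $\widehat\theta$. This reads
\[
\ve\,\mathbb S(\widehat z)=\langle g_{\widehat\theta},W_{\widetilde\theta}(b_{\widehat\theta}-b_\star)\rangle=I_S(\widehat\theta-\ts)+O(|\widehat z-z^\star|^2),
\]
with a deterministic constant in the $O$. Together with \eqref{eq:score}, \eqref{eq:rate} and \eqref{eq:peel}, this proves the bound on that event. By \eqref{eq:rate} the complement has probability $O(\ve^q)$ for all $q$, so it contributes $O(\ve)$. \qed

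\subsubsection{Proof of Corollary \ref{cor:mesh}}

Under \ref{A:K}, Titchmarsh's convolution theorem \cite{Tit} says that $K\star\gamma=0$ on $[0,T]$ only if $\gamma=0$. So the functions $K(t-\cdot)\one_{[0,t)}e_j$ span a dense subspace of $\HH$. They depend continuously on $t$. Hence $\Pi_S\to\mathrm{Id}$ strongly as $h\to0$, and therefore uniformly on compact subsets of $\HH$.

The functions $(b_\theta-b_\star)/|\theta-\ts|$, together with the $gu$ for $|u|=1$, form a compact set. It does not contain $0$. Indeed $gu\ne0$ because $I$ is invertible, and $b_\theta=b_\star$ implies $x^\theta=x$, hence $\theta=\ts$ by \ref{A:id}. Thus $m_S(\ts)$ is bounded below for small $h$, and Theorem \ref{th:main} applies.

Write $f=A^*q$, where $q=(1-\K^*\beta^*)H_\star\dot b$. Since $A^*\Pi_Sq$ belongs to the range of $P_S$,
\[
\|(1-P_S)f\|\le C\|(1-\Pi_S)q\|\to0 .
\]
By Lemma \ref{lem:BV}, $q$ has bounded variation. So under \ref{A:rough} the right-hand side is at most $Ch^{1/2}$, by \eqref{eq:jackson}. Finally $\|\G-\G_S\|_p\le C\|(1-P_S)f\|$ and $|I-I_S|\le C\|(1-P_S)f\|^2$. \qed

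\begin{remark}
The order $h$ of $I-I_S$ is exact under \ref{A:rough}. Let $h=T/n$, $S=S_h$ and $\dot b(T)u\ne0$. The function $qu$ is continuous, and $q(T)u=H_\star(T)\dot b(T)u\ne0$. Take $\gamma$ from \eqref{eq:bump} with $(t',\ell)=(T,h)$ and with the direction of $q(T)u$ in place of $e_1$. Then $\gamma$ is supported in $[T-h,T]$, so $\langle fu,A^{-1}\gamma\rangle=\langle qu,\gamma\rangle\ge ch^{1/2}$ for small $h$. As $P_SA^{-1}\gamma=0$, we get $u^*(I-I_S)u\ge ch$.
\end{remark}

\subsubsection{Proof of Theorem \ref{th:LAN}}

(i) We apply Proposition \ref{prop:coupling} with $\rho=\rho_S$ and $\gamma=A(1-P_S)fu$. Since $\K_SAP_S=\K_SA$, we have $\gamma\in\ker\K_S$. Moreover $\|\gamma\|\le C$ and
\[
\dot bu+\beta v-\gamma=\dot bu-Q^{-1}\gamma=H_\star^{-1/2}P_Sfu .
\]
Therefore $w=a(x)^*H_\star^{1/2}P_Sfu$, and $\mathcal E(w)=\exp(u^*\G_S-\frac12u^*I_Su)$. By (b) and \eqref{eq:c1}, every measurable function $F$ on $(\R^d)^S$ with $|F|\le1$ satisfies
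\[
\big|\E F(X_S^{\ts+\ve u})-\E[F(X_S)\mathcal E(w)]\big|\le C\ve .
\]
This bounds the total variation of a signed measure, hence that of its absolutely continuous part. That is,
\[
\E\big|\mathcal L_S(u)-\E[\mathcal E(w)\mid X_S]\big|\le C\ve .
\]

It remains to remove the conditioning. Let $\G_S'$ be a conditionally independent copy of $\G_S$ given $X_S$. The variable $\mathbb S(z^\star)$ is a function of $X_S$, so \eqref{eq:score} gives $\|\G_S-\G_S'\|_2\le C\ve$. Both variables are Gaussian with bounded covariance. Using $|e^y-e^{y'}|\le|y-y'|(e^y+e^{y'})$, we conclude that
\[
\E\big|\mathcal E(w)-\E[\mathcal E(w)\mid X_S]\big|\le\E\big|e^{u^*\G_S}-e^{u^*\G_S'}\big|\le C\ve .
\]

(ii) For small $\ve$ we have $m_S(\ts)\ge\mu$ for some $\mu>0$, and $I_S^{\pm1}$ are bounded. By (i) and \eqref{eq:score}, the experiment is LAN at $\ts$, with normalising matrix $\ve I_S^{-1/2}$ and identity information. The lower bound is then H\'ajek's minimax theorem \cite[Theorem II.12.1]{IH}.

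For the upper bound, we check that $m_S(\theta)\ge\mu/2$ when $|\theta-\ts|<\delta$, with $\delta$ independent of $S$. Since $g_\theta$ is Lipschitz and $\|\Pi_Sgu\|\ge\mu|u|$, there is $\ell>0$ such that $\|\Pi_S(b_{\theta'}-b_\theta)\|\ge\mu|\theta'-\theta|/2$ when $\theta$ and $\theta'$ are within $\ell$ of $\ts$. If $|\theta'-\ts|>\ell$, the same norm is at least $\mu|\theta'-\ts|-C\delta$, which exceeds $\mu|\theta'-\theta|/2$ for small $\delta$.

Thus Theorem \ref{th:main} holds uniformly near $\ts$. By \eqref{eq:W} and \eqref{eq:ident}, the matrix $I_S$ computed at $\theta$ is within $C\delta$ of its value at $\ts$. The $p$-th root of the risk of $\widehat\theta$ is therefore at most $(1+C\delta)\|\mathcal N(0,\mathrm{Id})\|_p+C\ve$. \qed

\section{Unknown roughness index}\label{S:alpha}

We now take $K=K_\alpha$, where $K_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$. The unknown parameter is $\zeta=(\theta,\alpha)\in\Theta\times[\alpha_1,\alpha_2]$, with $1/2<\alpha_1<\alpha_2<1$, while $\ve$ and $a$ are known. Assumption \ref{A:rough} holds uniformly in $\alpha$, and so do the previous estimates. The objects of Section \ref{S:stat} are now indexed by $\zeta$.

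The index $\alpha$ can be read both from the deterministic path and from the fluctuations around it. For estimators of a Hurst index in small noise models driven by fractional Brownian motion, see \cite{BGS}. The logarithm below also occurs for fractional Gaussian noise \cite{BF}.

\subsection{Statistical result}

For a function $\phi$ of bounded variation, extended by $0$ to negative times, set
\[
\Lambda\phi(t)=\int_{[0,t]}\big(\log(t-s)-\Gamma'(1)\big)\,d\phi(s).
\]
Let $\bar f_\zeta=H_\zeta^{1/2}(\dot b_\zeta,\Lambda b_\zeta)$, which has $d_\Theta+1$ columns. At the true value $\zeta^\star$ we write
\[
J=\int_0^T\bar f^*\bar f\,dt=\begin{pmatrix}I&J_{\theta\alpha}\\ J_{\theta\alpha}^*&J_{\alpha\alpha}\end{pmatrix},
\]
and we let $\mathbf e$ be the last coordinate vector of $\R^{d_\Theta+1}$. The design is $S=S_h$ with $h\to0$, and we suppose that
\[
\lambda_\ve:=2nd\,\ve^2\log^2h\longrightarrow\lambda\in[0,\infty].
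\]
Note that $\lambda=\infty$ if and only if $h=o(\ve^2\log^2\ve)$.

The estimator is a one-step estimator of Le Cam's type, with a discretised starting point. Put $h_*=\ve^2|\log\ve|^{3/2}$. If $h<h_*$, we first thin the data by replacing $h$ with $h\lceil h_*/h\rceil$, and we redefine $n$ and $\lambda_\ve$ accordingly. This does not change $\lambda$, and for small $\ve$ it occurs only if $\lambda=\infty$. From now on,
\begin{equation}\label{eq:thin}
n\ve^2|\log\ve|\to0,\qquad |\log h|\le C|\log\ve| .
\end{equation}
Define
\begin{gather*}
\chi_\zeta=\ve^{-1}\Sigma_S(\zeta)^{-1/2}(X_S-x_S^\zeta),\qquad D_\zeta=\Sigma_S(\zeta)^{-1/2}\partial_\zeta x_S^\zeta,\\
\Psi(\zeta)=D_\zeta^*\chi_\zeta+\ve\log h\,\big(|\chi_\zeta|^2-nd\big)\,\mathbf e .
\end{gather*}
Take a minimiser of $|X_S-x_S^\zeta|$, and let $\bar\zeta$ be a nearest point of $\ve\mathbb Z^{d_\Theta+1}$ in the parameter set. We set
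\[
\check\zeta=(\check\theta,\check\alpha)=\bar\zeta+\ve\big(D_{\bar\zeta}^*D_{\bar\zeta}+\lambda_\ve\mathbf e\mathbf e^*\big)^{-1}\Psi(\bar\zeta),
\]
with $\check\zeta=\bar\zeta$ if the matrix is singular.

\begin{theorem}\label{th:alpha}
Assume \ref{A:coef}, \ref{A:id}, \ref{A:ell}, $\alpha^\star\in(\alpha_1,\alpha_2)$ and $b(x_0,\ts)\ne0$. Then $J$ is invertible, and the following hold.

\textup{(i)} If $\lambda<\infty$, the experiment is LAN at $\zeta^\star$, with rate $\ve$ and information $J+\lambda\mathbf e\mathbf e^*$.

\textup{(ii)} For every $\lambda\in[0,\infty]$, under any sequence of parameters $(\theta_\ve,\alpha_\ve)=\zeta^\star+O(\ve)$,
\[
\ve^{-1}(\check\theta-\theta_\ve)\xrightarrow{\ \mathcal L\ }\mathcal N(0,I_\lambda^{-1}),\qquad I_\lambda=I-\frac{J_{\theta\alpha}J_{\theta\alpha}^*}{J_{\alpha\alpha}+\lambda}.
\]
The limit law of any regular estimator of $\theta$ is the convolution of $\mathcal N(0,I_\lambda^{-1})$ with a probability measure.
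\end{theorem}

\begin{remark}
The rate is always $\ve$. If $J_{\theta\alpha}\ne0$, the bound $I^{-1}$ for known $\alpha$ is attainable if and only if $h=o(\ve^2\log^2\ve)$. This is the usual situation: for $d=1$, $a=1$ and $b=\theta$, we have $J_{\theta\alpha}=\ts T(\log T-1-\Gamma'(1))$. We do not treat the case where the scale of the noise is unknown as well.
\end{remark}

\subsection{Proofs}

\subsubsection{Gaussian approximation of the sample}

At a single time and in dimension one, a total variation bound is obtained in \cite{DH} by Malliavin calculus. We need a growing number of times, and $a$ is only Lipschitz. The smoothing step below is related to the method of \cite{DR}.

\begin{proposition}\label{prop:TV}
Assume \ref{A:coef}, \ref{A:rough} and \ref{A:ell}. For $S=S_h$ and $\ve\le1/2$, the laws of $Y_S$ and $U_S$ are within $C\ve\sqrt{n|\log\ve|}$ in total variation.
\end{proposition}
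\begin{proof}
We may suppose that $n\le\ve^{-2}$. For $\kappa\in(0,1/2]$, let $\rho=\rho_S\vee\nu$ with $\nu^{\alpha-1/2}=\kappa$. If $t\in S$, then $K_\rho(t,s)=0$ unless $t-s<\nu$. Hence
\[
\int_0^T\frac{ds}{\rho(s)}\le Cn|\log\kappa|,\qquad \int_0^tK_\rho(t,s)^2ds\le C\kappa^2\quad(t\in S).
\]
For a bounded Lipschitz $F$ on $\R^{nd}$, put $|F|_\kappa=|\log\kappa|^{1/2}\|F\|_\infty+\kappa\operatorname{Lip}(F)$.

\emph{Step 1.} Apply Lemma \ref{lem:bridge} to $\sigma=a(x)-a(X)$, and let $\widetilde U=Y+\int_0^\cdot K_\rho(\cdot,s)\sigma_s\,dB_s$. By \eqref{eq:Y}, $\widetilde U$ solves \eqref{eq:U} with $dB-\eta\,dt$ in place of $dB$, where
\[
\eta=-a^+(x)\big(\beta(Y-\widetilde U)+R+\psi\big).
\]
We have $\tn\eta\le C\ve\sqrt{n|\log\kappa|}$ and $\E|\widetilde U_S-Y_S|\le C\ve\kappa\sqrt n$. Lemma \ref{lem:girs} with $w=0$ gives
\begin{equation}\label{eq:step1}
|\E F(Y_S)-\E F(U_S)|\le C\ve\sqrt n\,|F|_\kappa .
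\end{equation}

\emph{Step 2.} Let $v=\K\gamma$ be a hat function of height $z$, along a coordinate vector, centred at a point of $S$ and of half-width $h$. Then $v_S$ is $z$ times a coordinate vector of $\R^{nd}$. By Lemma \ref{lem:inv},
\begin{equation}\label{eq:hat}
\|\gamma\|\le C|z|h^{1/2-\alpha}\le C|z|\sqrt n .
\end{equation}
For small $z$, Proposition \ref{prop:coupling}(a) gives $\tn{\rho^{-1/2}V}\le C|z|\sqrt{n|\log\kappa|}$ and $\E|V_S-v_S|\le C|z|\kappa\sqrt n$. With \eqref{eq:c2} we obtain
\[
|\E F(Y_S+v_S)-\E F(Y_S)|\le C|z|\sqrt n\,|F|_\kappa .
\]
Letting $z\to0$, we get, for smooth $F$ and each coordinate $j$,
\begin{equation}\label{eq:step2}
|\E\,\partial_jF(Y_S)|\le C\sqrt n\,|F|_\kappa .
\end{equation}
The same bound holds for $U_S\sim\mathcal N(0,\Sigma_S)$, by Gaussian integration by parts, because $|\Sigma_S^{-1/2}v_S|\le C\|\gamma\|$.

\emph{Step 3.} Let $F$ be continuous with $|F|\le1$, and let $F_s$ be its convolution with $\mathcal N(0,s\,\mathrm{Id})$. Then $\operatorname{Lip}(F_s)\le s^{-1/2}$ and $\operatorname{Lip}(\partial_jF_s)\le2/s$. We apply \eqref{eq:step2} to $\partial_jF_s$ with $\kappa=s^{1/2}$, and sum over $j$. By the heat equation, for $s\le1/4$,
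\[
\Big|\frac d{ds}\E F_s(Y_S)\Big|\le Cn^{3/2}s^{-1/2}|\log s|^{1/2}\le Cn^{3/2}s^{-3/4}.
\]
For $s_0=\ve^{16}$ this gives $|\E(F_{s_0}-F)(Y_S)|\le Cn^{3/2}\ve^4\le C\ve$, and likewise for $U_S$. We conclude by applying \eqref{eq:step1} to $F_{s_0}$ with $\kappa=\ve^8$.
\end{proof}

\subsubsection{Dependence on the roughness index}

Consider two parameters $\zeta,\zeta'$, and mark with a prime the objects computed at $\zeta'$. Let $\delta=\alpha'-\alpha$, and define the operators from $\HH$ to $\R^{nd}$
\[
N=\Sigma_S^{-1/2}\K_SA,\qquad N'=h^{-\delta}\,\Sigma_S^{-1/2}\K_S'A' .
\]
Note that $NN^*=\mathrm{Id}$ and $N^*N=P_S$. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:alpha}
The map $\zeta\mapsto\bar f_\zeta$ is continuous in $\HH$, and
\begin{gather}
x^{\zeta'}-x^\zeta=\K\gamma,\qquad \|\gamma-A\bar f_\zeta(\zeta'-\zeta)\|\le C|\zeta'-\zeta|^{3/2},\label{eq:mean}\\
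\|N'-N\|_{HS}\le C|\zeta'-\zeta|\sqrt n .\label{eq:HS}
\end{gather}
In particular $D_\zeta=N\bar f_\zeta$. If $\zeta\to\zeta^\star$ and $h\to0$, then $N^*D_\zeta\to\bar f_{\zeta^\star}$ and $D_\zeta^*D_\zeta\to J$.
\end{lemma}
\begin{proof}
For $\phi$ of bounded variation, let $\mathcal I^\delta\phi=K_{1+\delta}\star d\phi$. Then $K_\alpha\star\mathcal I^\delta\phi=K_{\alpha+\delta}\star\phi$. The map $\delta\mapsto K_{1+\delta}$ is smooth from $(-1/2,1/2)$ to $\LL^2([0,T])$, so
\[
\|\mathcal I^\delta\phi-\phi-\delta\Lambda\phi\|\le C\delta^2\|\phi\|_{BV}.
\]
For $\delta>0$ we have $\mathcal I^\delta\phi=K_\delta\star\phi$, and $\|K_\delta\|_{\LL^1}\le C$. Thus $\|\Lambda\phi\|\le C(\delta^{-1}\|\phi\|+\delta\|\phi\|_{BV})$. Optimising in $\delta$ gives $\|\Lambda\phi\|\le C\|\phi\|^{1/2}$ on bounded sets of $BV$. By Lemma \ref{lem:BV}, the $b_\zeta$ lie in such a set.

We have $x^{\zeta'}-x^\zeta=\K\gamma$ with $\gamma=(\mathcal I^\delta-1)b_{\zeta'}+b_{\zeta'}-b_\zeta$. Gronwall's inequality gives $\|\gamma\|\le C|\zeta'-\zeta|$. So $x^\zeta$ and $b_\zeta$ are Lipschitz in $\zeta$, the function $\Lambda b_\zeta$ is $\frac12$-H\"older in $\zeta$, and
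\[
\gamma=\delta\Lambda b_\zeta+\dot b_\zeta(\theta'-\theta)+\beta_\zeta\K\gamma+O(|\zeta'-\zeta|^{3/2})\quad\text{in }\HH .
\]
This is \eqref{eq:mean}. Since $\|K_{\alpha'}-K_\alpha\|_{\LL^1}\le C|\delta|$, the operator $A_\zeta$ is Lipschitz in $\zeta$. The function $K_\alpha(t-\cdot)\one_{[0,t)}$ is continuous in $(\alpha,t)$. As in the proof of Corollary \ref{cor:mesh}, the projection $P_S$ computed at $\zeta$ thus tends strongly to the identity when $\zeta\to\zeta^\star$ and $h\to0$. This proves the last assertion.

To prove \eqref{eq:HS}, write
\[
N'-N=\Sigma_S^{-1/2}(h^{-\delta}\K_S'-\K_S)A'+NA^{-1}(A'-A).
\]
The second term has the required bound, because $\|N\|_{HS}^2=nd$. For the first term, let $k=h^{-\delta}K_{\alpha'}-K_\alpha$, extended by $0$ to negative times. For $y\in\R^S$, let $\mathsf n(y)$ be the least $\LL^2$ norm of a scalar function $\gamma$ with $(K_\alpha\star\gamma)_S=y$. Since $\Sigma_S\ge c\,\K_S\K_S^*$, the squared Hilbert--Schmidt norm of the first term is at most
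\begin{equation}\label{eq:HSint}
C\int_0^{nh}\mathsf n\big((k(t-s))_{t\in S}\big)^2ds .
\end{equation}
By scaling, $k(y)=h^{\alpha-1}k_1(y/h)$ with $k_1=K_{\alpha'}-K_\alpha$. Fix $\alpha_-\in(1/2,\alpha_1)$ and $\alpha_+\in(\alpha_2,1)$. Then
\[
|k_1(y)|+y|k_1'(y)|\le C|\delta|\big(y^{\alpha_--1}+y^{\alpha_+-1}\big).
\]
So the derivative of $k_1(y)\min(y,1)$ has norm at most $C|\delta|$ in both $\LL^1(0,\infty)$ and $\LL^2(0,\infty)$. By Lemma \ref{lem:inv} with $\ell=h$, the function $t\mapsto k(t-s)\min((t-s)/h,1)$ equals $K_\alpha\star\gamma$ with $\|\gamma\|_{\LL^2}\le C|\delta|h^{-1/2}$.

This function takes the required values on $S$, except at the first point after $s$. We correct it there by a hat function of height at most $|k(\rho_S(s))|$. By \eqref{eq:hat}, the integral \eqref{eq:HSint} is at most
\[
C\delta^2h^{-1}+Cnh^{1-2\alpha}\int_0^hk^2=C\delta^2h^{-1}+Cn\int_0^1k_1^2\le C\delta^2n .\qedhere
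\]
\end{proof}

\subsubsection{Proof of Theorem \ref{th:alpha}}

\emph{Identifiability.} As $t\to0$,
\[
\int_0^t\Lambda b_\star=(\log-\Gamma'(1))\star b_\star(t)\sim b(x_0,\ts)\,t\log t .
\]
So $\Lambda b_\star$ is unbounded, and it is not a combination of the columns of $\dot b$. Since $I$ is invertible, so is $J$.

Next, either $b(x_0,\theta)=0$ and $x^\zeta$ is constant, or $x^\zeta_t-x_0\sim b(x_0,\theta)t^\alpha/\Gamma(1+\alpha)$ as $t\to0$. Hence $x^\zeta=x^{\zeta^\star}$ forces $\alpha=\alpha^\star$, and then $\theta=\ts$ by \ref{A:id}. By \eqref{eq:mean}, the functions $(x^\zeta-x^{\zeta^\star})/|\zeta-\zeta^\star|$ therefore lie in a compact subset of $\mathcal C([0,T],\R^d)$ that does not contain $0$. Riemann sums converge uniformly on this set, so for small $h$,
\[
|x_S^\zeta-x_S^{\zeta^\star}|\ge c\sqrt n\,|\zeta-\zeta^\star| .
\]
Let the data be generated by $\zeta'=\zeta^\star+O(\ve)$. Then $\E|X_S-x_S^{\zeta^\star}|\le C\ve\sqrt n$, and we deduce that $\bar\zeta-\zeta^\star=O_{\P}(\ve)$.

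\emph{Reduction to a Gaussian model.} By Proposition \ref{prop:TV} and \eqref{eq:thin}, up to an error that vanishes in total variation, we may suppose that
\[
X_S=x_S^{\zeta'}+\ve\,\K_S'A'\,\Xi ,
\]
where $\Xi$ is a white noise on $\HH$. Then $G=\chi_{\zeta'}$ is a standard Gaussian vector. Let $\zeta=\zeta'-\ve u$ be deterministic, with $u$ bounded, and put $s=\ve\,(\mathbf e^*u)\log h$, which tends to $0$. By Lemma \ref{lem:alpha},
\begin{equation}\label{eq:chi}
\chi_\zeta=D_\zeta u+o(1)+e^sN'\Xi,\qquad \|N'N'^*-\mathrm{Id}\|_{HS}\le C\ve\sqrt n\to0 .
\end{equation}

\emph{Proof of (i).} Take $\zeta=\zeta^\star$. By \eqref{eq:chi}, the formula for the relative entropy of Gaussian laws and Pinsker's inequality, the law of $\chi_\zeta$ under $\zeta^\star+\ve u$ is within $o(1)$ of $\mathcal N(D_\zeta u,e^{2s}\mathrm{Id})$ in total variation. This holds in particular for $u=0$. So the likelihood ratio differs by $o_\P(1)$ from the Gaussian one, whose logarithm is
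\[
-nd\,s+\tfrac12(1-e^{-2s})|\chi_\zeta|^2+e^{-2s}\big(u^*D_\zeta^*\chi_\zeta-\tfrac12|D_\zeta u|^2\big).
\]
As $ns^2$ is bounded, this equals
\[
u^*\Psi(\zeta^\star)-\tfrac12u^*J_\ve u+o_\P(1),\qquad J_\ve:=J+\lambda_\ve\mathbf e\mathbf e^* .
\]
For any $\lambda$, under $\zeta'$ we have
\begin{equation}\label{eq:Psi}
\Psi(\zeta')=D_{\zeta'}^*G-\sqrt{\lambda_\ve}\;\frac{|G|^2-nd}{\sqrt{2nd}}\;\mathbf e .
\end{equation}
The pair $\big(D_{\zeta'}^*G,(|G|^2-nd)/\sqrt{2nd}\big)$ converges in law to $\mathcal N(0,J)\otimes\mathcal N(0,1)$. Indeed, its first component depends only on a projection of $G$ of bounded rank, and removing this projection does not affect the limit of the second. This proves (i).

\emph{Proof of (ii).} Return to a general deterministic $\zeta=\zeta'-\ve u$. By Lemma \ref{lem:alpha}, $N'^*D_\zeta\to\bar f_{\zeta^\star}$. Hence \eqref{eq:chi} gives $D_\zeta^*\chi_\zeta=Ju+\langle\bar f_{\zeta^\star},\Xi\rangle+o_\P(1)$. The same formula with $u=0$ applies to $\zeta'$, and so
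\[
D_\zeta^*\chi_\zeta=D_{\zeta'}^*G+Ju+o_\P(1).
\]
Next, $N'\Xi=\mathsf TG$ for a square matrix $\mathsf T$ with $\mathsf T\mathsf T^*=N'N'^*$. By \eqref{eq:chi}, the trace norm of $\mathsf T^*\mathsf T-\mathrm{Id}$ is at most $C\ve n$. Therefore
\begin{align*}
|\chi_\zeta|^2&=e^{2s}|G|^2+O_\P(1+\ve n)\\
&=|G|^2+2nd\,s+O_\P\big(1+\ve n+ns^2+|s|\sqrt n\big).
\end{align*}
After multiplication by $\ve\log h$, the remainder is $o_\P(1)$ by \eqref{eq:thin}, and the term $2nd\,s$ becomes $\lambda_\ve\mathbf e^*u$. We have shown that
\[
\Psi(\zeta)=\Psi(\zeta')+J_\ve\,\ve^{-1}(\zeta'-\zeta)+o_\P(1).
\]
Outside an event of arbitrarily small probability, $\bar\zeta$ takes a bounded number of deterministic values, all within $O(\ve)$ of $\zeta'$. So this expansion also holds at $\zeta=\bar\zeta$. Since $D_{\bar\zeta}^*D_{\bar\zeta}=J+o_\P(1)$ and $J_\ve^{-1}$ is bounded, it follows that
\[
\ve^{-1}(\check\zeta-\zeta')=(\mathrm{Id}+o_\P(1))\,J_\ve^{-1}\Psi(\zeta')+o_\P(1).
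\]
Both $J_\ve^{-1}$ and
\[
\sqrt{\lambda_\ve}\,J_\ve^{-1}\mathbf e=\frac{\sqrt{\lambda_\ve}\,J^{-1}\mathbf e}{1+\lambda_\ve\mathbf e^*J^{-1}\mathbf e}
\]
converge, also when $\lambda=\infty$. By \eqref{eq:Psi}, $\ve^{-1}(\check\zeta-\zeta')$ converges in law to $\mathcal N(0,\lim J_\ve^{-1})$. The $\theta$-block of this covariance is $I_\lambda^{-1}$.

The last assertion is H\'ajek's convolution theorem \cite[Theorem 8.8]{vdV}. For $\lambda<\infty$ we apply it to (i). For $\lambda=\infty$ we apply it to the submodel $\alpha=\alpha^\star$ with the data before thinning. This submodel is LAN with information $I$, by Theorem \ref{th:LAN} and Corollary \ref{cor:mesh}. \qed

\section{Appendix}

The first lemma is a quantitative form of Girsanov's theorem. It requires no exponential moment of the drift.

\begin{lemma}\label{lem:girs}
Assume \ref{A:rough}. Let $\mathsf b(t,y)$ and $\mathsf a(t,y)$ be continuous, and Lipschitz in $y$ uniformly in $t$. Let $\mathsf Y$ solve
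\[
\mathsf Y=y_0+K\star\big(\mathsf b(t,\mathsf Y)\,dt+\mathsf a(t,\mathsf Y)\,dB\big).
\]
Let $\widetilde{\mathsf Y}$ be continuous and adapted, with bounded moments of all orders, and suppose that it solves the same equation with $dB-\eta\,dt$ in place of $dB$, for a progressive $\eta$. Let $w$ be deterministic with $\|w\|_{\LL^2}\le M$. Then, for measurable $F$ with $|F|\le1$,
\[
\big|\E F(\mathsf Y)-\E[F(\widetilde{\mathsf Y})\mathcal E(w)]\big|\le C(M)\,\varrho,\qquad \varrho^2=\E\int_0^T|\eta-w|^2dt .
\]
\end{lemma}
\begin{proof}
Let $\tau=T\wedge\inf\{t:\int_0^t|\eta-w|^2\ge1\}$, so that $\P(\tau<T)\le\varrho^2$. Let $\eta'$ equal $\eta$ on $[0,\tau]$ and $w$ afterwards. Then $\|\eta'\|_{\LL^2}\le M+1$. Hence $\P'=\mathcal E(\eta')\P$ is a probability, $\|\mathcal E(\eta')\|_2\le C(M)$, and $B'=B-\int\eta'\,dt$ is a Brownian motion under $\P'$.

Under $\P'$, the strong solution $\mathsf Y'$ driven by $B'$ has the law of $\mathsf Y$. The bounded function $\phi(t)=\E'[|\mathsf Y'_t-\widetilde{\mathsf Y}_t|^2\one_{t\le\tau}]$ satisfies $\phi\le CK^2\star\phi$, so it vanishes. Thus $\mathsf Y'=\widetilde{\mathsf Y}$ on $\{\tau=T\}$, and
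\[
\big|\E F(\mathsf Y)-\E[F(\widetilde{\mathsf Y})\mathcal E(\eta')]\big|\le2\,\E[\mathcal E(\eta')\one_{\tau<T}]\le C(M)\varrho .
\]
Finally,
\[
\E|\mathcal E(\eta')-\mathcal E(w)|\le\|\log\mathcal E(\eta')-\log\mathcal E(w)\|_2\,\|\mathcal E(\eta')+\mathcal E(w)\|_2\le C(M)\varrho .\qedhere
\]
\end{proof}

A result close to the next one is derived in the appendix of \cite{GY} from the smoothness theory of Volterra equations.

\begin{lemma}\label{lem:BV}
Under \ref{A:coef} and \ref{A:K}, the operators $\K$ and $\K^*$ are bounded on $BV$, and $\|b_\theta\|_{BV}+\|x^\theta\|_{BV}\le C$ uniformly in $\theta$.
\end{lemma}
\begin{proof}
Extend functions by $0$ to negative times. For a continuous $\phi$ on $[0,T]$, the norm $\|\phi\|_{BV}$ is equivalent to $\sup_{0<y\le T}y^{-1}\|\phi-\phi(\cdot-y)\|_{\LL^1([0,T])}$, and this supremum is at most $C\|\phi\|_{BV}$ for any $\phi$ of bounded variation. Convolution commutes with translations, which gives the claim for $\K$. The claim for $\K^*$ follows by time reversal.

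Now let $\phi=|b_\theta-b_\theta(\cdot-y)|$. For $t\ge y$ we have $\phi(t)\le C|x^\theta_t-x^\theta_{t-y}|\le C|K|\star\phi(t)$. Hence $\phi\le C\one_{[0,y]}+C|K|\star\phi$, and Gronwall's inequality gives $\|\phi\|_{\LL^1}\le Cy$. This bounds $\|b_\theta\|_{BV}$, and $x^\theta=x_0+\K b_\theta$.
\end{proof}

\end{document}
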